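# A short proof of the Gutin–Yeo theorem on proper 1-perfect forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutin and Yeo proved that a connected graph of odd order at least 3 has a proper 1-perfect forest if and only if some block is not a complete graph of odd order. We give a short, self-contained proof without induction. Sufficiency comes from one extremal choice of a vertex, and necessity from an edge count.

## 1. Introduction

Graphs are finite and simple, and $|H|$ denotes the number of vertices of $H$. A spanning forest of $G$ is *semiperfect* if each of its trees is an induced subgraph of $G$. A semiperfect forest is *1-perfect* if exactly one vertex has even degree in it. It is *proper* if it has no isolated vertex.

Scott [5] proved that every connected graph of even order has a semiperfect forest with all degrees odd. Short proofs were later found by Gutin [2] and by Caro, Lauri and Zarb [1]. Gutin and Yeo proved the following counterpart for odd order. Let $\mathcal B$ be the class of connected graphs in which every block is a complete graph of odd order.

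**Theorem** (Gutin and Yeo [3, Theorem 10]). *A connected graph $G$ of odd order $n\ge 3$ has a proper 1-perfect forest if and only if $G\notin\mathcal B$.*

**The previous proof.** The only earlier proof I know of is the original one [3, Section 7]. In addition to Scott's theorem, it has three parts.

1. A structural lemma about $\mathcal B$: if $xy$ is an edge of a connected graph $H$ of even order, $H-\{x,y\}$ is connected, and $H-x,\,H-y\in\mathcal B$, then $x$ and $y$ have the same closed neighbourhood.
2. For sufficiency, an induction on $n$ with four cases. Two treat graphs with a cut-vertex. The other two take an arbitrary induced path $vxw$ in a 2-connected graph, and depend on whether the component of $G-\{x,w\}$ containing $v$ has odd or even order. The odd case is easy. The even case needs the structural lemma and the induction hypothesis.
3. For necessity, a second induction, on the number of blocks.

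**What is new.** The theorem is unchanged, and the contribution is the proof. We choose $w$ to be a neighbour of $x$ *as far as possible from $v$ in $G-x$*. Together with one parity observation, this forces the easy case, whether or not $G$ is 2-connected. We then finish essentially as Gutin and Yeo do in that case. The structural lemma, the even case, the splitting and gluing at cut-vertices, and the induction on $n$ are no longer needed. The second induction is replaced by one inequality.

## 2. Preliminaries

We use two textbook facts about the blocks of a connected graph $G$ of order $n\ge2$.

**(B1)** The blocks partition $E(G)$, and $\sum_B(|B|-1)=n-1$. Indeed, a spanning tree of $G$ restricts to a spanning tree of each block.

**(B2)** If $B$ is a block, then each component of $G-V(B)$ has exactly one neighbour $u$ in $B$, and so is a component of $G-u$. Indeed, two such neighbours would be joined by a path through the component, and this path would enlarge the block.

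We also use the following known form of Scott's theorem [3, Theorem 11]. For completeness we include its standard proof, whose shortcutting step appears in [1, 2, 3].

**Lemma.** *Let $H$ be a graph, and let $T\subseteq V(H)$ contain an even number of vertices from each component of $H$. Then $H$ has a semiperfect forest whose set of odd-degree vertices is $T$.*

*Proof.* Pair up the vertices of $T$ within each component, join each pair by a path, and take the symmetric difference of the edge sets of these paths. This gives a spanning subgraph whose set of odd-degree vertices is $T$. Let $F$ be such a subgraph with the fewest edges. Then $F$ has no cycle, since we could delete its edges. No edge $ab\in E(H)\setminus E(F)$ joins two vertices of the same tree of $F$, since we could replace the $a$–$b$ path of that tree by $ab$. ∎

## 3. Proof of the theorem

**Necessity.** Let $G\in\mathcal B$, and let $F$ be a semiperfect forest of $G$. Two distinct edges $ab,bc$ of $F$ cannot lie in the same block, because then $ac\in E(G)$ and their tree would not be induced. So $F$ meets each block in a matching. Since the blocks have odd order, (B1) gives

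$$|E(F)|\le\sum_B\frac{|B|-1}{2}=\frac{n-1}{2}.$$

Hence $F$ has an isolated vertex.

**Sufficiency.** Suppose that $G$ has no proper 1-perfect forest. We show that $G\in\mathcal B$. First,

$$\text{for every vertex } u,\text{ all components of } G-u \text{ have even order.}\tag{$*$}$$

Indeed, the Lemma with $T=V(G)\setminus\{u\}$ gives a 1-perfect forest of $G$. It is not proper, so $u$ is isolated in it. Thus each component of $G-u$ has a spanning subgraph with all degrees odd, and so has even order.

Let $B$ be a block. By (B2) and $(*)$, an even number of vertices lie outside $B$. Hence $|B|$ is odd.

Suppose that $B$ is not complete. Then it contains an induced path $vxy$. Since $B-x$ is connected, $v$ and $y$ lie in the same component $D$ of $G-x$.

> Among the neighbours of $x$ in $D$, choose $w$ with $\operatorname{dist}_D(v,w)$ maximum.

Since $y$ is a candidate, this distance is at least 2. So $vxw$ is an induced path in $G$.

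Put $H=G-\{x,w\}$, and let $K$ be a component of $H$ not containing $v$. If $K$ has an edge to $w$, then $K\subseteq D$, and every path in $D$ from $v$ to $K$ passes through $w$. All vertices of $K$ are then farther from $v$ in $D$ than $w$ is, so none is adjacent to $x$. Thus $K$ has edges to at most one of $x$ and $w$. It is therefore a component of $G-x$ or of $G-w$, and $|K|$ is even by $(*)$.

Since $|H|=n-2$ is odd, the component of $H$ containing $v$ has odd order. So the Lemma applies to $H$ with $T=V(H)\setminus\{v\}$. It gives a semiperfect forest $F$ of $H$ in which only $v$ has even degree. The trees of $F$ are induced in $G$, because $H$ is.

If $v$ is not isolated in $F$, add the edge $xw$ as a new tree. If $v$ is isolated, replace the one-vertex tree $v$ by the induced path $vxw$. The result is a proper 1-perfect forest of $G$, whose vertex of even degree is $v$ or $x$, respectively. This is a contradiction.

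Hence every block is complete and of odd order, that is, $G\in\mathcal B$. ∎

## 4. Remarks

**The choice of $w$ matters.** Let $G$ consist of a path $a\,v\,y\,b$ and a vertex $x$ adjacent to all four of its vertices. The path $vxy$ is induced, but the component of $G-\{x,y\}$ containing $v$ has even order. This is the difficult case of [3]. Our rule instead selects $w=b$, and produces the two trees $avy$ and $xb$.

**A construction without recursion.** Let $G\notin\mathcal B$ be connected and of odd order. If some $G-u$ has a component of odd order, then the Lemma with $T=V(G)\setminus\{u\}$ already gives a proper 1-perfect forest. Otherwise $(*)$ holds, so all blocks have odd order and one of them is not complete. One breadth-first search in $G-x$ then finds $w$, and we apply the Lemma to $G-\{x,w\}$. In both cases the Lemma is used exactly once.

**Locating the even vertex.** Condition $(*)$ holds automatically in a 2-connected graph of odd order. The proof therefore shows that, for every induced path $vxy$ in such a graph, there is a proper 1-perfect forest whose vertex of even degree is $v$ or $x$.

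**Induced stars.** The class $\mathcal B$ also appears in a theorem of Saito and Watanabe [4]: a connected graph of order at least 2 has a vertex partition into induced stars of order at least 2 if and only if it is not in $\mathcal B$. This follows from the argument above. The edge count excludes the graphs in $\mathcal B$. Every other connected graph has a semiperfect forest without isolated vertices, by the Lemma for even order and by the Theorem for odd order. Repeatedly deleting a forest edge whose ends both have forest degree at least 2 leaves the required stars.
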